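# Monodromy, a Torelli theorem and mirror lattices for all toric K3 hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagano studied the lattices and projective monodromy groups of four families of K3 surfaces attached to reflexive polytopes, and showed that the period equation of one of them uniformizes a modular orbifold. We treat all 4319 three-dimensional reflexive polytopes, without using their classification or a computer. We determine the full integral monodromy group. We prove that the period map identifies the family, modulo the connected automorphism group of the ambient threefold, with a Zariski open subset of an explicit modular variety. We also give a uniform proof of Dolgachev's conjecture on the lattices of these families.

## 1. Known results

A three-dimensional reflexive polytope defines a family of K3 surfaces [Ba], and there are 4319 such polytopes [KS].

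**Monodromy and period maps.** Nagano [Na] considers four polytopes $P_0,\dots,P_3$ with five vertices. He computes their transcendental lattices $T$ and states that the projective monodromy group is $PO^+(T)$. For $P_0$ he identifies the period equation with the uniformizing equation of the symmetric Hilbert modular orbifold of $\mathbb Q(\sqrt5)$. Hashimoto, Nagano and Ueda [HNU] describe the period maps of $P_0$ and $P_1$ completely, including the boundary.

The monodromy is known for other individual families, such as quartics [Be], mirror quartics [NS], and a fifth polytope $P_4$ (Ishige; see [IT]). In general, Rohsiepe [Ro] showed that the periods fill an analytically open set. For mirrors of Fano threefolds, Doran, Harder, Katzarkov, Ovcharenko and Przyjalkowski [DHKOP] prove that the period map is dominant, and note that its exact nature is not understood.

**Lattices.** Dolgachev [Do, Conjecture 8.6] conjectured a relation between the lattices of polar dual polytopes. The ranks were computed by Kobayashi [Ko]. Ueda [Ue] obtained part of the conjecture from work of Iritani. Matsumura and Nagano [MN] proved it for the 18 Fano polytopes, case by case, and [DHKOP] proves an analogue for Fano threefolds, also case by case. Rohsiepe [Ro] reported a computer verification for all 4319 polytopes, which the authors of [MN] say they found difficult to check.

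## 2. New results

Let $M\cong\mathbb Z^3$ have dual $N$, and let $\mathbb T$ be the torus with characters $t^m$, $m\in M$. Let $\Delta\subset M_{\mathbb R}$ be **any** reflexive polytope, with polar
$$\nabla=\{n:\langle m,n\rangle\le1\text{ for all }m\in\Delta\}.$$
For an edge $e$ of $\Delta$, write $e^\circ$ for the dual edge of $\nabla$. Write $\ell$ for lattice length. Let $E$ be the set of lattice points on the edges of $\Delta$, and put $r=|E|-3$.

Let $V$ be a projective crepant toric resolution of the toric variety of $\Delta$. It has one toric divisor $D_n$, with ray spanned by $-n$, for each $n\in\partial\nabla\cap N$. Its anticanonical divisors are defined by the Laurent polynomials supported in $\Delta$. Let $\mathcal F\subset|-K_V|$ be the set of smooth members, which are K3 surfaces. Let $\mathcal F^{\rm nd}\subset\mathcal F$ be the dense Zariski open set of members transverse to all torus orbits.

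Fix $X_0\in\mathcal F^{\rm nd}$ and put $\Lambda=H^2(X_0,\mathbb Z)$. Let $\mathcal B$ be the set of irreducible components of $X_0\setminus\mathbb T$. Define
$$S=\operatorname{im}(\operatorname{Pic}V\to\Lambda),\qquad L=\text{the span of }\mathcal B\text{ in }\Lambda,\qquad T=L^\perp .$$
Let $\check S\subset\check L$ be the lattices obtained by exchanging $\Delta$ and $\nabla$. Thus $\check S$ is generated by toric classes $\check b_m$, $m\in E$.

We write $U$ for the hyperbolic plane and $q_T$ for the discriminant form on $T^*/T$. Let $\mathcal D$ be the component of
$$\{[\omega]\in\mathbb P(T_{\mathbb C}):\omega^2=0,\ \omega\cdot\bar\omega>0\}$$
containing the period of $X_0$. Let $O^+(T)$ be its stabilizer in $O(T)$, and let $\widetilde O^+(T)$ be the kernel of $O^+(T)\to O(q_T)$.

**Theorem A (lattices).** *A very general member of $\mathcal F$ has Néron–Severi lattice $L$, of rank $20-r$. The sublattices $S\subset L\subset\Lambda$ are primitive, and*
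$$T\cong U\oplus\check S,\qquad S^\perp\cong U\oplus\check L .$$

This gives Dolgachev's conjecture.

Suppose $m$ is an interior lattice point of an edge $e$, with neighbours $m_\pm$ on $e$. Then $\check b_m^2=-2\ell(e^\circ)$, and the reflection in $\check b_m$ is integral on $\check S$:
$$s_m(y)=y+(y_{m_+}+y_{m_-}-2y_m)\,\check b_m\qquad\text{for }y=\sum_{k\in E}y_k\check b_k .$$
Let $\check W$ be the group generated by these reflections, and let $\overline W$ be its image in $O(q_{\check S})$.

**Theorem B (monodromy).** *The image of $\pi_1(\mathcal F,X_0)$ in $O(\Lambda)$ is*
$$G=\{g\in O(\Lambda): g|_S=\mathrm{id},\ g(L)=L,\ g(\mathcal D)=\mathcal D\}.$$
*There is an exact sequence, with $\mathfrak S_k$ the symmetric group,*
$$1\to\widetilde O^+(T)\to G\to\prod_{e:\ \ell(e^\circ)\ge2}\mathfrak S_{\ell(e)}\to1 .$$
*For a suitable isometry $T\cong U\oplus\check S$, the monodromy group on $T$ is*
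$$\Gamma=\widetilde O^+(U\oplus\check S)\cdot\check W .$$
*The projective monodromy group has index $[O(q_{\check S}):\pm\overline W]$ in $PO^+(T)=O^+(T)/\{\pm1\}$.*

**Theorem C (Torelli and uniformization).** *The period map $p:\mathcal F\to\mathcal D/\Gamma$ has Zariski open image, and its nonempty fibres are exactly the orbits of $\operatorname{Aut}^0(V)$. The period integrals span a space of dimension $r+2$.*

So, for every $\Delta$, the period differential equations are uniformizing equations of $\mathcal D/\Gamma$. That is, on the open set $\mathcal F/\operatorname{Aut}^0(V)$, the ratios of their solutions give the multivalued inverse of $\mathcal D\to\mathcal D/\Gamma$.

Theorem D in Section 7 describes the image of $p$ in terms of an explicit hyperplane arrangement, for a class of polytopes containing Nagano's and all Fano polytopes. Section 8 computes the index in Theorem B for these polytopes. In particular, the monodromy statement of [Na] needs a correction for $P_1$.

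To my knowledge, Theorems B, C and D were previously known only for individual families. For Theorem A the new contribution is the uniform proof, whose equivariance is needed for Theorem B. We do not compute explicit differential operators for general $\Delta$.

## 3. Standard facts

We use basic toric geometry and the following results.

**(F1)** [Ni, §§1.5–1.6 and Theorem 1.14.2]. Let $L$ be a primitive nondegenerate sublattice of an even unimodular lattice. There is a canonical isomorphism $q_{L^\perp}\cong-q_L$. An isometry of $L^\perp$ extends by the identity on $L$ if and only if it acts trivially on the discriminant group.

If the rank of an even indefinite lattice exceeds the minimal number of generators of its discriminant group by at least two, then the lattice is determined by its signature and discriminant form. Moreover, its orthogonal group surjects onto that of the discriminant form.

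**(F2)** [Hu, Chapters 6–8]. The period map of K3 surfaces is surjective and satisfies local Torelli. A Hodge isometry taking an ample class to an ample class is induced by an isomorphism. A class of positive square in the Néron–Severi lattice, orthogonal to no $(-2)$-class there, becomes ample after a sign change and reflections in such classes.

**(F3)** [BB, Bo]. Arithmetic quotients of $\mathcal D$ are quasi-projective, and period maps to them from smooth algebraic varieties are algebraic.

**(F4)** [GM, Part II, §1.2]. If $Z$ is a general hyperplane section of a smooth connected locally closed threefold in projective space, the inclusion of $Z$ induces an isomorphism on $\pi_1$.

**(F5)** [SD; Hu, Chapter 2]. On a K3 surface, an irreducible curve of nonnegative square moves in a base point free system. The primitive nef classes of square zero are exactly the classes of smooth elliptic curves. A nef class $C$ with $C^2>0$ is base point free if and only if no divisor class $\delta$ has $\delta^2=0$ and $\delta\cdot C=1$. In that case a general member of $|C|$ is smooth and irreducible.

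## 4. The boundary graph

Let $f$ define $X_0$. For an edge $e$, the terms of $f$ supported on $e$ give a polynomial $f_e$ in one variable, of degree $\ell(e)$, with simple nonzero roots. Restricting $f$ to the torus orbits gives the usual description of the boundary [Ba, Ro].

- If $n$ is a vertex of $\nabla$, then $X_0\cap D_n$ is a smooth irreducible curve.
- If $n$ is interior to $e^\circ$, then $X_0\cap D_n$ consists of $\ell(e)$ disjoint smooth rational curves, indexed by the roots of $f_e$.
- If $n$ is interior to a facet, then $X_0\cap D_n=\emptyset$.
- For $n\ne n'$, the set $X_0\cap D_n\cap D_{n'}$ is empty unless $n,n'$ are consecutive on some $e^\circ$. In that case it has one point for each root of $f_e$.

Hence the dual graph $\mathcal G$ of the boundary arises from the edge graph of $\nabla$ by replacing each $e^\circ$ with $\ell(e)$ parallel paths of length $\ell(e^\circ)$. We call these paths *strands*. For a vertex $v\in\mathcal B$, let $n_v$ be the lattice point with $v\subset D_{n_v}$.

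Draw $\mathcal G$ on the sphere $\partial\nabla$. Its faces are the facets of $\nabla$ and the regions between adjacent strands. They correspond bijectively to $E$. A facet is labelled by the dual vertex of $\Delta$, and the faces met on crossing the strands of $e^\circ$ are labelled, in order, by the lattice points of $e$. Write $m_\phi$ for the label of a face $\phi$. If $v$ lies on $\phi$, then $\langle m_\phi,n_v\rangle=1$.

Let $Q$ be the Gram matrix of $\mathcal B$ and $\check Q$ that of $(\check b_m)_{m\in E}$. Off the diagonal, $Q_{vv'}$ counts the edges of $\mathcal G$ joining $v$ and $v'$. The same boundary description, applied to the mirror family, shows that off the diagonal $\check Q_{\phi\phi'}$ counts the edges separating $\phi$ and $\phi'$. Principal divisors give
$$\sum_{v'}Q_{vv'}n_{v'}=0,\qquad\sum_{\phi'}\check Q_{\phi\phi'}m_{\phi'}=0.\tag{1}$$

Embed $M$ in $\mathbb Z^{\mathcal B}$ by $u\mapsto(\langle u,n_v\rangle)_v$, and embed $N$ in $\mathbb Z^E$ similarly.

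**Lemma 1.** *We have $L=\mathbb Z^{\mathcal B}/M$ and $\check S=\mathbb Z^E/N$, with signatures $(1,19-r)$ and $(1,r-1)$. Both $L$ and $S$ are primitive in $\Lambda$.*

*Proof.* Put $Z=X_0\cap\mathbb T$. The topology of $(X_0,Z)$ is constant on $\mathcal F^{\rm nd}$, so we may take $X_0$ general.

The set $\Delta\cap M$ contains $0$ and a basis of $M$, namely the vertices of a minimal lattice triangle in a facet. Its monomials therefore embed $\mathbb T$ in projective space. By (F4), $H_1(Z,\mathbb Z)=N$. Hence $H^1(Z,\mathbb Z)=M$ and $H^2(Z,\mathbb Z)$ is torsion free. The Gysin sequence
$$0\to H^1(Z,\mathbb Z)\to\mathbb Z^{\mathcal B}\to\Lambda\to H^2(Z,\mathbb Z)$$
shows that $L=\mathbb Z^{\mathcal B}/M$ and that $L$ is primitive.

The functions on $\mathcal B$ that depend only on $n_v$ form a primitive subgroup of $\mathbb Z^{\mathcal B}$ containing $M$. Its quotient by $M$ is $S$. Thus $S$ is primitive, and the mirror statement gives $\check S=\mathbb Z^E/N$.

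The class $c_2(V)$ is the sum of the toric curves, and $c_2(V)|_{X_0}=c_2(X_0)$ by adjunction. So $\mathcal G$ has 24 edges, and Euler's formula gives $|\mathcal B|+|E|=26$. This gives the ranks. Both lattices contain ample classes, so the Hodge index theorem gives the signatures. ∎

## 5. Duality of discriminant forms

**Proposition 2.** *There is an isomorphism $\gamma:L^*/L\to\check S^*/\check S$ with $q_{\check S}\circ\gamma=-q_L$. If $m$ is interior to an edge of $\Delta$, then $\gamma$ carries the exchange of the two strands bounding the face $m$ to the reflection $s_m$.*

The construction is a discrete analogue of the classical Moutard transformation. Integrating a Wronskian flow on a planar graph is also the device used by Lovász [Lo] over $\mathbb R$. Here we work over $R=\mathbb Q/\mathbb Z$.

*Proof.* **Step 0: notation.** Consider an oriented edge from $v$ to $v'$, with face $\phi$ on its left and $\phi'$ on its right. Abbreviate $n=n_v$, $n'=n_{v'}$, $m=m_\phi$, $m'=m_{\phi'}$, and likewise for other functions on vertices or faces.

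All four pairings of $m,m'$ with $n,n'$ equal $1$, and $m'-m$ and $n'-n$ are primitive. Since $M=\mathbb Zm\oplus n^\perp$, there are dual bases in which
$$m=(1,0,0),\quad m'=(1,1,0),\quad n=(1,0,0),\quad n'=(1,0,1).\tag{2}$$

The orientation of these bases is the same for all edges. Indeed, the first basis vector of $N$ points out of $\nabla$ and the third points along the edge. The second points to the right, because the linear function $m'-m$ vanishes on the edge and is positive on the facet to its right. This orientation defines cross products $N\times N\to M$ and $M\times M\to N$, and on every edge
$$n\times n'=m-m',\qquad m\times m'=n'-n.\tag{3}$$

For a function $x$ on vertices and a function $y$ on faces, (1) gives
$$\sum_{\text{edges leaving }v}(x'n-xn')=(Qx)_v\,n_v,\qquad
\sum_{\text{edges with }\phi\text{ on the left}}(y'm-ym')=(\check Qy)_\phi\, m_\phi.\tag{4}$$

Call $x\in R^{\mathcal B}$ *harmonic* if $Qx=0$, and $y\in R^E$ harmonic if $\check Qy=0$. By Lemma 1,
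$$L^*/L=\{x\text{ harmonic}\}/(M\otimes R),\qquad \check S^*/\check S=\{y\text{ harmonic}\}/(N\otimes R).$$

**Step 1: the isomorphism.** Call $(x,y)$ *conjugate* if there are $u_v\in M\otimes R$ and $w_\phi\in N\otimes R$ such that $x_v=\langle u_v,n_v\rangle$, $y_\phi=\langle m_\phi,w_\phi\rangle$, and on every edge
$$w'-w=x'n-xn',\tag{5}$$
$$u'-u=y'm-ym'.\tag{6}$$
Conjugate pairs form a group. By (4) and the primitivity of $n_v$ and $m_\phi$, both members of such a pair are harmonic.

Let $x$ be harmonic. By (4), the right side of (5) is a cycle on the sphere. So (5) has a solution $w$, unique up to a constant. For any solution, put $y_\phi=\langle m_\phi,w_\phi\rangle$ and
$$u_v=x_vm_\phi-n_v\times w_\phi\qquad(\phi\text{ any face at }v).\tag{7}$$
By (3) and (5), $n\times(w'-w)=x(m'-m)$, so $u_v$ does not depend on $\phi$. Clearly $\langle u_v,n_v\rangle=x_v$. In the coordinates (2), we have $y=w_1$ and $y'=w_1+w_2+x'-x$. Hence
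$$u'-u=(x'-x+w_2,\,-w_1,\,0)=y'm-ym'.$$
So $(x,y)$ is conjugate.

Conversely, let $y$ be harmonic. By (4), equation (6) has a solution $u$. For any solution, put $x_v=\langle u_v,n_v\rangle$ and $w_\phi=y_\phi n_v+m_\phi\times u_v$. By (3) and (6), this does not depend on the vertex $v$ of $\phi$, and
$$w'-w=(y'-y+u_3,\,0,\,-u_1)=x'n-xn'.$$
Again $(x,y)$ is conjugate.

Taking $x=0$ shows that $(0,y)$ is conjugate exactly when $y\in N\otimes R$. Likewise $(x,0)$ is conjugate exactly when $x\in M\otimes R$. Conjugacy therefore induces an isomorphism $\gamma$.

**Step 2: an integral expression.** Take a conjugate pair satisfying (7). Lift all $u_v,w_\phi$ to rational vectors, and lift $x,y$ by $x_v=\langle u_v,n_v\rangle$ and $y_\phi=\langle m_\phi,w_\phi\rangle$. For each edge, and each incident pair $(v,\phi)$, we obtain integral vectors
$$\mu=u'-u-(y'm-ym'),\qquad \nu=w'-w-(x'n-xn'),$$
$$c_{v\phi}=u_v-x_vm_\phi+n_v\times w_\phi\ \in\ M\cap n_v^\perp .$$

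Expand $\sum\langle\mu,\nu\rangle$, summing over the edges with one orientation each. Coboundaries are orthogonal to cycles, so
$$\sum\langle u'-u,w'-w\rangle=0,\qquad
\sum\langle y'm-ym',x'n-xn'\rangle=\sum(y'-y)(x'-x)=0 .$$
Summation by parts and (4) give
$$-\sum\langle u'-u,x'n-xn'\rangle=\sum_v\langle u_v,(Qx)_vn_v\rangle=x^{\mathsf T}Qx,$$
and similarly for the remaining term. Therefore
$$x^{\mathsf T}Qx+y^{\mathsf T}\check Qy=\sum_{\text{edges}}\langle\mu,\nu\rangle.\tag{8}$$

**Step 3: the sum is even.** For $c\in M$, let $\chi(c)\in\mathbb Z/2$ be $0$ if $c\in2M$ and $1$ otherwise. We claim that on each edge
$$\langle\mu,\nu\rangle\equiv\chi(c_{v\phi})+\chi(c_{v\phi'})+\chi(c_{v'\phi})+\chi(c_{v'\phi'})\pmod2.\tag{9}$$
Direct substitution, using (2), gives
$$c_{v\phi'}-c_{v\phi}=n\times\nu,\qquad c_{v'\phi'}-c_{v'\phi}=n'\times\nu,\qquad c_{v'\phi}-c_{v\phi}=\mu+(\nu_1+\nu_2)m .$$
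Write $c_{v\phi}=(0,a,b)$. The last two coordinates of the four vectors in (9) are
$$(a,b),\quad(a-\nu_3,\,b+\nu_2),\quad(a+\mu_2,\,b+\mu_3),\quad(a+\mu_2+\nu_1-\nu_3,\,b+\mu_3+\nu_2).$$
On both $n^\perp$ and $n'^\perp$ we have $\chi(c)=c_2+c_3+c_2c_3$. So the right side of (9) is
$$\mu_2\nu_2+\mu_3\nu_3+\nu_1(1+b+\mu_3+\nu_2).$$
The relation $\langle c_{v'\phi},n'\rangle=0$ says $\mu_1+\nu_1+\nu_2+b+\mu_3=0$. The last term above is therefore congruent to $\nu_1(1+\mu_1+\nu_1)\equiv\mu_1\nu_1$. This proves (9).

Each incident pair $(v,\phi)$ belongs to exactly two edges. Summing (9) shows that (8) is even, that is, $q_L(x)+q_{\check S}(y)=0$.

**Step 4: equivariance.** Return to coefficients in $R$. Let $\phi$ lie between two strands, and let $\phi_-,\phi,\phi_+$ be the consecutive faces from left to right. The lattice points along either strand are $n_j=n_0+jd$ for a fixed vector $d$.

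The interior curves of a strand have square $-2$. So a harmonic $x$ takes the values $x_0+j\alpha_-$ on the left strand and $x_0+j\alpha_+$ on the right one, for some $\alpha_\pm\in R$. By (5),
$$w_\phi-w_{\phi_-}=\alpha_-n_0-x_0d,\qquad w_{\phi_+}-w_\phi=\alpha_+n_0-x_0d .$$
The three face labels pair to $1$ with $n_0$ and to $0$ with $d$, and $m_{\phi_+}+m_{\phi_-}=2m_\phi$. Hence
$$y_{\phi_+}+y_{\phi_-}-2y_\phi=\alpha_+-\alpha_- .$$

After exchanging the strands, we solve (5) by adding $(\alpha_+-\alpha_-)n_0$ to $w_\phi$ and leaving the other values unchanged. This adds $\alpha_+-\alpha_-$ to $y_\phi$, which is the action of $s_m$. ∎

## 6. Proofs of Theorems A, B and C

**Lemma 3.** *For every $X\in\mathcal F$ and every $n$, the restriction $H^0(V,\mathcal O(D_n))\to H^0(X,\mathcal O(D_n))$ is bijective.*

*Proof.* Both $V$ and $D_n$ are complete toric varieties, so $H^*(\mathcal O_V)\to H^*(\mathcal O_{D_n})$ is an isomorphism. Thus $\mathcal O(-D_n)$ has no cohomology. By Serre duality, neither does $\mathcal O(K_V+D_n)=\mathcal O(D_n-X)$. ∎

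The next lemma uses Cox's description of toric automorphisms [Co].

**Lemma 4.** *Let $X,X'\in\mathcal F$. Let $\alpha:X\to X'$ be an isomorphism with $\alpha^*(\mathcal L|_{X'})\cong\mathcal L|_X$ for all $\mathcal L\in\operatorname{Pic}V$. Then $\alpha$ extends to an element of $\operatorname{Aut}^0(V)$.*

*Proof.* Choose line bundles forming a basis of $\operatorname{Pic}V$. Their tensor products define the Cox ring and its analogue on $X$:
$$\mathcal R=\bigoplus_{\mathcal L}H^0(V,\mathcal L)=\mathbb C[z_n],\qquad\mathcal R_X=\bigoplus_{\mathcal L}H^0(X,\mathcal L|_X).$$
Here $z_n$ has degree $D_n$. Choosing the assumed isomorphisms on the basis gives a graded ring isomorphism $\alpha^*:\mathcal R_{X'}\to\mathcal R_X$.

Since $\mathcal R$ is a polynomial ring, Lemma 3 gives a unique graded endomorphism $\sigma$ of $\mathcal R$ with
$$\operatorname{res}_X\circ\,\sigma=\alpha^*\circ\operatorname{res}_{X'}.$$
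The same construction for $(\alpha^*)^{-1}$ gives an inverse of $\sigma$, by uniqueness. Taking Proj along an ample degree, $\sigma$ induces an automorphism of $V$ extending $\alpha$.

The graded endomorphisms of $\mathcal R$ form the affine space $\prod_nH^0(V,\mathcal O(D_n))$. The automorphisms are those that are bijective in the finitely many degrees $D_n$. They form a Zariski open subset, which is connected. So the extension lies in $\operatorname{Aut}^0(V)$. ∎

The map $\pi_1(\mathcal F^{\rm nd})\to\pi_1(\mathcal F)$ is surjective. Loops in $\mathcal F^{\rm nd}$ fix $S$, permute $\mathcal B$, and preserve $\mathcal D$ by continuity of periods. So the monodromy group is contained in $G$.

Let $\widetilde{\mathcal F}$ be the space of pairs $(X,\psi)$, where $X\in\mathcal F$ and $\psi:H^2(X,\mathbb Z)\to\Lambda$ is a parallel transport followed by an element of $G$. It is a principal $G$-covering of $\mathcal F$. *The monodromy group equals $G$ if and only if $\widetilde{\mathcal F}$ is connected.* Let $\tilde p:\widetilde{\mathcal F}\to\mathcal D$ be the period map, which is $G$-equivariant.

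**Lemma 5.** *The map $\tilde p$ is a submersion. Its nonempty fibres are the orbits of $\operatorname{Aut}^0(V)$.*

*Proof.* Let $i$ be the number of lattice points interior to facets of $\Delta$, and let $s$ be the number of divisors $D_n$. Then $\dim\mathcal F=|E|+i$.

A basis of $H^0(V,\mathcal O(D_n))$ is indexed by the $m\in M$ with $\langle m,n\rangle\le1$ and $\langle m,n'\rangle\le0$ for all other $n'\in\partial\nabla\cap N$. These are $m=0$ and, if $n$ is a vertex, the interior lattice points of the dual facet. Hence $\sum_nh^0(V,\mathcal O(D_n))=s+i$.

Restrict the Euler sequence
$$0\to\mathcal O^{s-3}\to\bigoplus_n\mathcal O(D_n)\to\mathcal T_V\to0$$
to $X$. Lemma 3 and $H^1(\mathcal O_X)=0$ give $h^0(\mathcal T_V|_X)=i+3$.

The tangent space of $\mathcal F$ at $X$ is $H^0(\mathcal N_{X/V})$. Since $H^0(\mathcal T_X)=0$, the kernel of the Kodaira–Spencer map is $H^0(\mathcal T_V|_X)$. By local Torelli, $d\tilde p$ has rank $|E|-3=r$. This equals $\dim\mathcal D$ by Lemma 1.

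The connected group $\operatorname{Aut}^0(V)$ acts on $\widetilde{\mathcal F}$ by $(X,\psi)\mapsto(\sigma X,\psi\circ\sigma^*)$ and preserves periods. Conversely, suppose $(X,\psi)$ and $(X',\psi')$ have the same period. Then $\psi^{-1}\psi'$ is a Hodge isometry respecting all classes from $V$, including an ample class. By (F2) it equals $\alpha^*$ for an isomorphism $\alpha:X\to X'$. By Lemma 4, $\alpha$ extends to an element of $\operatorname{Aut}^0(V)$. ∎

### Proof of Theorem A

Since $\tilde p$ is open, a very general period is orthogonal to no class outside $T^\perp$. By Lemma 1, $T^\perp=L$. This identifies the Néron–Severi lattice.

The lattices $T$ and $U\oplus\check S$ both have signature $(2,r)$. By Proposition 2, $q_T\cong-q_L\cong q_{\check S}$. The discriminant group has at most $r$ generators, so (F1) gives $T\cong U\oplus\check S$. By the surjectivity in (F1), we may and do choose this isometry to induce
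$$T^*/T\cong L^*/L\xrightarrow{\ \gamma\ }\check S^*/\check S.\tag{10}$$

The same argument gives $\check S^\perp\cong U\oplus L$. Exchanging $\Delta$ and $\nabla$ gives $S^\perp\cong U\oplus\check L$. ∎

### Proof of Theorems B and C

Let $\Gamma$ denote the image of $G$ in $O^+(T)$. By (F1), the elements of $G$ acting trivially on $L$ form a copy of $\widetilde O^+(T)$. So $\Gamma$ is arithmetic.

**The period map.** By (F3), $p(\mathcal F)$ is constructible in $\mathcal D/\Gamma$. By Lemma 5 it is open in the classical topology. It is therefore Zariski open. Lemma 5 also shows that the fibres of $p$ are the orbits of $\operatorname{Aut}^0(V)$. A nonempty open subset of $\mathcal D$ lies in no hyperplane, so the $r+2$ periods are linearly independent.

**Connectedness.** By equivariance, $\tilde p(\widetilde{\mathcal F})$ is the full preimage of $p(\mathcal F)$ in $\mathcal D$. It is the complement of a proper closed analytic subset of a connected manifold, so it is connected. The map $\tilde p$ is open and has connected fibres. Hence $\widetilde{\mathcal F}$ is connected, and the monodromy group is $G$.

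**The action on $L$.** A loop in $\mathcal F^{\rm nd}$ permutes the strands over $e^\circ$ as it permutes the roots of $f_e$. We claim that every element of $\prod_e\mathfrak S_{\ell(e)}$ occurs.

Consider the divisors whose equations have nonzero vertex coefficients and for which all $f_e$ have simple roots. They form a smooth variety containing $\mathcal F^{\rm nd}$ as a dense Zariski open subset, so it suffices to find loops there. Vary only the interior coefficients of one $f_e$. This leaves the other edge polynomials unchanged. The ordered roots of $f_e$ range over all tuples of distinct nonzero numbers with a fixed product. That space is a Zariski open subset of $(\mathbb C^*)^{\ell(e)-1}$, hence connected. This proves the claim.

Strands of length one have no interior curves, so permuting them does not affect $L$. Longer strands contain distinct $(-2)$-curves, which have distinct classes. This gives the exact sequence in Theorem B.

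**The action on $T$.** The group $\Gamma$ contains $\widetilde O^+(T)$, and it acts on $T^*/T\cong L^*/L$ through the permutations of strands. These are generated by exchanges of adjacent strands. By (10) and Proposition 2, $\Gamma$ is the preimage of $\overline W$ in $O^+(T)$. Reflections in negative vectors preserve $\mathcal D$, so $\Gamma=\widetilde O^+(T)\cdot\check W$.

Finally, $(-1_U)\oplus1_{\check S}$ acts trivially on the discriminant group and exchanges the two components of the period domain. With (F1), this shows that $O^+(T)\to O(q_{\check S})$ is surjective. The index formula follows. ∎

## 7. The image of the period map

Fix $h\in S$, the restriction of an ample class on $V$. Let $\mathcal D^\circ$ be the complement in $\mathcal D$ of the hyperplanes $\delta^\perp$, for all $\delta\in\Lambda$ of the following types:

- (a) $\delta^2=-2$ and $\delta\cdot h=0$;
- (b) $\delta^2=-2$, and for some $C\in\mathcal B$ we have $\delta\cdot C<0$ and $0<\delta\cdot h<C\cdot h$;
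- (c) $\delta^2=0$, and $\delta\cdot C=1$ for some $C\in\mathcal B$ with $C^2>0$.

The arrangement is $\Gamma$-invariant. It is locally finite, because in each case $\delta^2$ is fixed and the pairing of $\delta$ with a positive vector of $L$ is bounded.

**Theorem D.** *Assume that*

1. *the edge lengths of $\Delta$ have greatest common divisor $1$;*
2. *any three pairwise intersecting rational curves in $\mathcal B$ lie on three divisors $D_n$ with a common point.*

*Then*
$$p(\mathcal F^{\rm nd})\subset\mathcal D^\circ/\Gamma\subset p(\mathcal F).$$
*If, moreover, no two rational curves in $\mathcal B$ meet more than once and no three meet pairwise, then $p(\mathcal F^{\rm nd})=\mathcal D^\circ/\Gamma$.*

*Proof.* **Step 1.** Let $Y$ be a marked K3 surface with period in $\mathcal D$ on which $h$ is ample. We show that its period lies in $\mathcal D^\circ$ if and only if each class $C\in\mathcal B$ is represented by an irreducible curve.

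Suppose these curves exist. Ampleness excludes algebraic classes of type (a), and (F5) excludes type (c). An algebraic class $\delta$ of type (b) is effective by Riemann–Roch. Since $\delta\cdot C<0$, it contains the curve $C$. This contradicts $\delta\cdot h<C\cdot h$.

Conversely, suppose the period lies in $\mathcal D^\circ$. Each $C$ is effective by Riemann–Roch. An irreducible curve $\delta$ with $\delta\cdot C<0$ is a $(-2)$-curve contained in every member of $|C|$. Since it is not of type (b), we have $\delta\cdot h\ge C\cdot h$, which forces $\delta=C$. If $C^2=-2$, such a component exists, so $C$ is irreducible. If $C^2\ge0$, none exists, so $C$ is nef and (F5) applies. When $C^2=0$, we use that $C$ is primitive, being the class of an elliptic curve on $X_0$.

In particular, $p(\mathcal F^{\rm nd})\subset\mathcal D^\circ/\Gamma$.

**Step 2.** Take a point of $\mathcal D^\circ$. By (F2) and (a), it is the period of a marked K3 surface $Y$ on which $h$ is ample. Choose distinct smooth irreducible curves $C_Y$ in the classes $C\in\mathcal B$. By (F5) and Bertini, each nonrational one can be chosen transverse to all the others and away from their mutual intersection points. Let $B_n$ be the sum of the $C_Y$ with $n_C=n$.

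For each point of $Y$, the indices $n$ of the divisors $B_n$ through it define a cone of the fan of $V$. For two curves this follows from their intersection number, and for three it is assumption 2. Four curves through a point would give four rays, any three of which span a cone. Then $V=\mathbb P^3$, which assumption 1 excludes.

The divisors $-\sum_n\langle m,n\rangle B_n$ are principal. Choose rational functions with these divisors for a basis of $M$. They define a rational map $Y\dashrightarrow\mathbb T$. At a point with associated cone $\tau$, all characters in $\tau^\vee$ pull back to regular functions. So the map extends to a morphism
$$\varphi:Y\to V,\qquad \varphi^*D_n=B_n .$$

**Step 3.** The morphism $\varphi$ is finite because $h$ is ample. Let $X$ be its image and $d$ its degree onto $X$. For all $n,n'$,
$$d\,X\cdot D_n\cdot D_{n'}=B_n\cdot B_{n'}=-K_V\cdot D_n\cdot D_{n'}.$$
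These products of divisors generate $H^4(V,\mathbb Z)$, so $dX\sim-K_V$. Each $\ell(e)$ is the degree of $-K_V$ on a toric curve. Assumption 1 therefore gives $d=1$.

Thus $\varphi$ is the normalization of $X$, and $\omega_X\cong\mathcal O_X$. By duality for finite morphisms, the conductor ideal is
$$\mathcal Hom(\varphi_*\mathcal O_Y,\mathcal O_X)\cong\varphi_*\omega_Y .$$
It has a nonzero global section, so it is the unit ideal. Hence $Y\cong X$ and $X\in\mathcal F$.

Each $X\cap D_n=B_n$ is smooth. Under a small deformation of $X$ into $\mathcal F^{\rm nd}$, its components therefore deform to the boundary curves. So the marking of $Y$ differs from a parallel transport by an isometry that fixes $S$ and preserves $L$. This isometry also preserves $\mathcal D$, since both periods lie in $\mathcal D$. It thus belongs to $G$, and the given point lies in the image of $\tilde p$.

Under the last assumption of the theorem, $\sum C_Y$ has simple normal crossings. Then $X$ is transverse to all torus orbits, so $X\in\mathcal F^{\rm nd}$. ∎

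## 8. Nagano's polytopes and the Fano polytopes

A *Fano polytope* is one for which the vertices of each facet form a lattice basis. There are 18, including $P_0,P_2,P_3,P_4$.

They all satisfy assumptions 1 and 2 of Theorem D. Their edges have length one. A triangle in $\mathcal G$ consists of three vertices of $\nabla$ joined by edges of length one. Since $\nabla$ is a smooth polytope, such a triangle is a unimodular facet.

The polytope $P_1$ satisfies the assumptions too. Its edges have length one, and each of its vertices has coordinate sum $\equiv1\pmod3$. It follows that all vertices of $\nabla$ are congruent to $(1,1,1)$ modulo $3$, so $\mathcal G$ has no triangles.

In all these cases $\check W$ is trivial, so Theorem B gives the following.

**Corollary 6.** *For $P_1$ and for all 18 Fano polytopes, the integral monodromy group is $\widetilde O^+(U\oplus\check S)$.*

This applies to the parameter spaces used in [Na] and [MN]. Indeed, normalizing four coefficients identifies a dense Zariski open subset of $\mathcal F$ with the product of $\mathbb T$ and a dense Zariski open subset of their parameter space.

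The lattices $\check S$ of the Fano polytopes are listed in [MN, Table 1]. In that numbering, the index of the projective monodromy group in $PO^+(T)$ is as follows.

| Number | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 | 16 | 17 | 18 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| Order of $\check S^*/\check S$ | 4 | 9 | 8 | 5 | 9 | 16 | 12 | 20 | 16 | 14 | 12 | 18 | 28 | 23 | 31 | 20 | 48 | 44 |
| Index | 1 | 1 | 1 | 1 | 1 | 6 | 2 | 2 | 1 | 1 | 2 | 1 | 2 | 1 | 1 | 2 | 12 | 2 |

To check the table, note that the discriminant group is cyclic except for numbers 3, 6, 13, 16 and 17. For a cyclic group, $O(q)$ consists of independent signs on the primary parts. In the five other cases $\check S$ is, respectively,
$$\langle2\rangle\oplus\langle-4\rangle,\quad U(2)\oplus\langle-4\rangle,\quad U\oplus J_8,\quad U\oplus J_6,\quad U\oplus J_4\oplus\langle-4\rangle,
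\qquad J_a=-\begin{pmatrix}4&2\\2&a\end{pmatrix}.$$
The corresponding groups $O(q)$ have orders $2,12,4,4,24$.

Numbers 2 to 5 are the five-vertex polytopes $P_0,P_2,P_3,P_4$, in some order. For these we recover the projective group $PO^+(T)$.

For $P_1$ we have $T=U\oplus U(3)$ by [Na, Theorem 3.1]. The isometries of its discriminant form are generated by $-1$ and the exchange of the two isotropic generators, so $|O(q_T)|=4$. The projective monodromy group therefore has **index two** in $PO^+(T)$. This corrects the case $j=1$ of [Na, Theorem 5.3], and agrees with [HNU, Theorem 1.2].
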